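# Almost-Riemannian homogeneous spaces are recognized at one point, and a solution of Gauthier's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayala and Jouan proved that an almost-Riemannian structure is equivalent to one on a homogeneous space if it has a global orthonormal frame of complete vector fields generating a finite-dimensional Lie algebra. We show that, up to a covering, the global frame need not be assumed. Unrelated local frames suffice. For an analytic structure, a frame on one open set suffices, as does a condition on the jets at one point.

We also answer negatively the question of Gauthier whether such local frames always exist. We give a quadratic counterexample in every dimension, and a finite-order obstruction that does not depend on the dimension of the Lie algebra. Finally, we sharpen the Ayala–Jouan theorem on the singular locus to an equivalence.

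## 1. Background and results

### Definitions

An *almost-Riemannian structure* (ARS) on a manifold $M$ of dimension $n\ge2$ consists of a Euclidean bundle $E$ of rank $n$ and a bracket-generating morphism $f:E\to TM$ that is invertible over a dense set. The points where $f$ is invertible are *Riemannian*. The other points form the *singular locus* $\mathcal Z$, which we allow to be empty.

The Hamiltonian $H(\lambda)=\frac12|f^*\lambda|^2$ and the almost-Riemannian norm determine each other by Legendre duality. An *isometry* is a diffeomorphism preserving $H$. The ARS is *analytic* if $H$ is real-analytic for some compatible analytic atlas. It is *complete* if its distance is complete.

Write $h_X(\lambda)=\langle\lambda,X\rangle$. A *frame* on an open set $U$ is a finite family of smooth vector fields $X_1,\dots,X_m$ with
$$H=\tfrac12\sum_i h_{X_i}^2\quad\text{on }T^*U .$$
This includes the usual orthonormal frames, for which $m=n$. A *Lie frame* is a frame that generates a finite-dimensional Lie algebra.

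A *homogeneous model* is a coset space $K\backslash G$, with $G$ connected and $K$ closed, together with a frame obtained by projecting left-invariant fields that generate the Lie algebra of $G$. For $m=n$ and $\mathcal Z\neq\emptyset$, it is a general ARS on a homogeneous space in the sense of [AJ].

The *normal $r$-jet* at a Riemannian point is the $r$-jet of the metric in normal coordinates. It depends on a choice of orthonormal basis. By the Gauss lemma and its converse, normal $r$-jets form the affine space $N_r$ of symmetric matrix polynomials $g$ of degree at most $r$ with $g(0)=I$ and $g(x)x=x$.

Let $\Lambda_r\subset N_r$ be the set of normal jets of germs of metrics that have a Lie frame. For a Riemannian point $q\in M$, let $\delta_r(q)$ be the least dimension of the Lie algebra of a Lie frame realizing the normal $r$-jet of $M$ at $q$. Put $\delta_r(q)=\infty$ if there is no such frame.

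### Previous results

The equivalence theorem of Ayala and Jouan [AJ, Theorem 4] rests on work of Palais [P] and Jouan [J]. It says that an ARS with a *global* Lie frame of $n$ *complete* fields is equivalent to an ARS on a homogeneous space. Its local version concerns only the domain of the given frame. The same paper records a problem of J.-P. Gauthier: can every ARS be defined, at least locally, by a Lie frame?

The later lifting theorems of Biagi–Bonfiglioli [BB] and Galeotti [Ga] also start from global fields that generate a finite-dimensional algebra. Chitour, Jouan and Manríquez [CJM] realize the nilpotent and solvable *approximations* of an ARS on homogeneous spaces. Milson [Mi] studies metrics built from a given Lie algebra of vector fields. I know of no earlier result that removes the hypothesis of a global frame or answers Gauthier's question.

### New results

**Theorem 1.** *For an ARS on a connected manifold $M$, the following are equivalent.*

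- *(a) Every point has a neighbourhood with a Lie frame. No compatibility between these frames is required.*
- *(b) The ARS is analytic, and some nonempty open set has a Lie frame.*
- *(c) The ARS is analytic, and $\sup_r\delta_r(q)<\infty$ at some Riemannian point $q$.*
- *(d) Some connected covering of $M$ has a global Lie frame.*

*The equivalence also holds if the number $m$ of fields is fixed throughout, for instance $m=n$.*

*Under these conditions, let a Lie frame be given on a nonempty connected open set $U$. Then $U$ lifts to a connected covering $\widehat M$ on which the frame extends to a global Lie frame, with the same Lie algebra. If $M$ is simply connected or $U=M$, then $\widehat M=M$. Moreover, the following are equivalent:*

- *(i) $M$ is complete;*
- *(ii) the extended fields are complete;*
- *(iii) $\widehat M$ with the extended frame is a homogeneous model.*

The global statement of [AJ, Theorem 4] is the implication (ii)⇒(iii) for $U=M$. In Theorem 1 the set $U$ may be arbitrarily small, and the frame extends across the singular locus without any regularity assumption on that locus. Coverings cannot be avoided: a closed hyperbolic surface has local Lie frames with two fields, but no global one.

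**Theorem 2.** *For each $n\ge2$, the frame*
$$\partial_x-xy\,\partial_y,\qquad x\,\partial_y,\qquad \partial_{z_1},\dots,\partial_{z_{n-2}}$$
*defines a complete ARS on $\mathbb R^n$ that has no Lie frame on any nonempty open set.*

Degree two is optimal, since fields of degree at most one generate a finite-dimensional algebra.

**Theorem 3.** *Let $V_r$ be the Zariski closure of $\Lambda_r$ in $N_r$. There is a constant $C_n$ such that, for $r\ge2$,*
$$\binom{n-1+r}{r}-n\ \le\ \dim V_r\ \le\ C_n\binom{n-1+r}{r}.$$
*Thus $\dim V_r$ has order $r^{n-1}$, whereas $\dim N_r$ has order $r^n$. Consequently:*

1. *For some $r=r(n)$, a single nonzero polynomial on $N_r$ vanishes on the normal jets of all structures with Lie frames, whatever their Lie algebras.*
2. *Fix the bundle $E$ and the morphism $f$ of any ARS. For a residual set of Euclidean metrics on $E$, in the compact-open $C^\infty$ topology, no nonempty open set has a Lie frame.*

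Theorem 4, on the singular locus, is stated in Section 6.

### Tools

A *geodesic* is the projection of a trajectory of the Hamiltonian field $\vec H$, and $\exp_q(\lambda)$ is its endpoint at time one. We use three standard facts from [ABB, Chapters 3–4].

- The distance induces the manifold topology. It is the infimum of $\int|u|$ over trajectories of $\dot\gamma=\sum u_iX_i$, for any global frame.
- Points sufficiently close to a given point are joined to it by minimizers.
- A constant-speed minimizer is a geodesic, or carries a nowhere zero covector annihilating the image of $f$.

We also use Palais' theorem [P; J]: if complete vector fields generate a finite-dimensional Lie algebra $L$, then $L$ integrates to a right action of its simply connected group.

Finally, semialgebraic maps do not increase dimension, injective ones preserve it, and a semialgebraic set has the same dimension as its Zariski closure [BCR, §2.8].

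## 2. Local facts

The first lemma is a simple case of an argument familiar from the work of Agrachev and Rifford–Trélat on the exponential map.

**Lemma 1.** *Let $U$ be an open neighbourhood of $q$. There are a Riemannian point $p\in U$ and $\mu\in T_p^*M$ such that the geodesic with initial covector $\mu$ stays in $U$ on $[0,1]$, $\exp_p(\mu)=q$, and $\exp_p$ is a local diffeomorphism at $\mu$.*

*Proof.* Work in the manifold $U$. Every Riemannian point close to $q$ is joined to $q$ by a minimizer. This minimizer is a geodesic, because no nonzero covector annihilates the image of $f$ at its endpoint. So the image of $\exp_q$ contains a nonempty open set of Riemannian points. By Sard's theorem, one of them is a regular value $p=\exp_q(\lambda)$.

Regularity at $\lambda$ means that $de^{\vec H}$ maps the tangent space of the fibre $T_q^*M$ to a complement of the tangent space of $T_p^*M$. This condition is symmetric in the two endpoints. Since $\lambda\mapsto-\lambda$ reverses the flow, we can take $\mu=-e^{\vec H}\lambda$. ∎

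**Lemma 2.** *An isometry $\varphi$ between analytic ARSs is analytic.*

*Proof.* Near a given point $q$, Lemma 1 gives
$$\varphi=\exp_{\varphi(p)}\circ\,(d\varphi_p^{-1})^*\circ\exp_p^{-1},$$
where $\exp_p^{-1}$ is the local inverse at $\mu$. All three maps are analytic. ∎

**Lemma 3.** *The Lie algebra $L$ generated by a Lie frame on $U$ spans $T_qM$ at every $q\in U$.*

*Proof.* Join $q$ to a Riemannian point by a geodesic $\gamma$ in $U$. It satisfies $\dot\gamma=\sum u_i(t)X_i$ with smooth $u_i$. Transport a covector $\eta(0)\in T_q^*M$ along $\gamma$ by the cotangent lift of this time-dependent field. The map $\eta(0)\mapsto\eta(1)$ is a linear isomorphism. The functionals $\xi_t(Z)=\langle\eta(t),Z\rangle$ on $L$ solve the linear equation
$$\dot\xi_t(Z)=\sum_i u_i(t)\,\xi_t([X_i,Z]).$$
If $\xi_0=0$, then $\xi_1=0$. Since $\gamma(1)$ is Riemannian, this gives $\eta(1)=0$, hence $\eta(0)=0$. ∎

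We next recall the classical local form of a transitive Lie algebra of vector fields. Let $\mathfrak h=\{Z\in L:Z(q)=0\}$. Choose a complement $\mathfrak b$ with basis $B_1,\dots,B_n$, and let $\mathrm{pr}:L\to\mathfrak b$ be the projection along $\mathfrak h$. Integrate $L$ to a local right action. Then $y\mapsto q\cdot\exp Y$, where $Y=\sum y_iB_i$, is a chart. In this chart a field $Z\in L$ is
$$Z(y)=\left(\mathrm{pr}\circ\frac{e^{\operatorname{ad}Y}-1}{\operatorname{ad}Y}\Big|_{\mathfrak b}\right)^{-1}\mathrm{pr}\big(e^{\operatorname{ad}Y}Z\big).\tag{1}$$

To see this, use the right trivialization at $\exp Y$. The left-invariant field $Z$ becomes $e^{\operatorname{ad}Y}Z$, the differential of $\exp$ becomes $(e^{\operatorname{ad}Y}-1)/\operatorname{ad}Y$, and the kernel of the differential of the orbit map becomes $\mathfrak h$.

Conversely, for any abstract pair $\mathfrak h\subset L$, formula (1) defines a homomorphism from $L$ to germs of vector fields. These fields are the projections of the left-invariant fields to the local coset space.

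The matrix inverted in (1) is the identity at $y=0$. Therefore:

> **(F)** The fields (1) are analytic. Each of their Taylor coefficients is a universal polynomial in the components of $Z$ and the structure constants, taken in a basis consisting of the $B_i$ followed by a basis of $\mathfrak h$.

We need a similar fact about normal coordinates.

> **(N)** For metrics on $(\mathbb R^n,0)$ with $g(0)=I$, the normal $r$-jet $\nu_r(g)$ in the standard basis is a polynomial function of the $r$-jet of $g^{-1}$.

Indeed, that jet determines polynomially the $r$-jet of $g$ and the $(r-1)$-jet of the Christoffel symbols. The geodesic equation then gives the $(r+1)$-jet of the exponential map, and hence the $r$-jet of the pulled-back metric.

**Lemma 4.** *Condition (a) implies that the ARS is analytic. On an analytic ARS, every Lie frame is analytic.*

*Proof.* By Lemma 3 and (F), each point in the domain of a Lie frame has a chart in which the frame and $H$ are analytic. By Lemma 2, any two charts in which $H$ is analytic are analytically compatible. ∎

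## 3. Proof of Theorem 1

The model for this section is the continuation of isometries and Killing fields, due to Myers [My] and Nomizu [N]. See [Gr] for Killing fields on a class of sub-Riemannian manifolds. The fields of a Lie frame are generally not Killing, and the Levi-Civita connection is undefined on $\mathcal Z$. We therefore continue the momentum map of the frame on $T^*M$.

Assume that $M$ is analytic. Fix a finite-dimensional Lie algebra $L$ with generators $e_1,\dots,e_m$. Let $S$ be the space of germs of homomorphisms $\rho$ from $L$ to analytic vector fields such that
$$H=\tfrac12\sum_i h_{\rho(e_i)}^2 .$$
With the sheaf topology, $S\to M$ is a local homeomorphism. By the identity theorem $S$ is Hausdorff, so a path has at most one lift with a given initial point.

**Lemma 5.** *Every geodesic $\gamma:[0,1]\to M$ lifts to $S$, starting from any germ $\rho$ over $\gamma(0)$.*

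*Proof.* Let $\lambda(t)$ be a trajectory of $\vec H$ over $\gamma$. Near $\lambda(0)$, define the $L^*$-valued map $J$ with components $J^Z=h_{\rho(Z)}$. We use the convention $\{h_X,h_Y\}=h_{[X,Y]}$. Then $J$ sends trajectories of $\vec H$ to solutions of the Euler equation
$$\dot\xi(Z)=\sum_i\xi(e_i)\,\xi([e_i,Z]).\tag{2}$$

By skew-symmetry of the bracket, $\sum_i\xi(e_i)^2$ is constant along solutions. Each solution therefore satisfies $|\dot\xi|\le C|\xi|$ for some $C$. Hence (2) has a complete analytic flow $\Psi_t$.

Define an analytic germ at $\lambda(t)$ by
$$J_t=\Psi_t\circ J\circ e^{-t\vec H}.$$
For small $s$ we have $\Psi_s\circ J\circ e^{-s\vec H}=J$ on a fixed neighbourhood of $\lambda(0)$. Thus, for $t$ near $t_0$, the maps $J_t$ and $J_{t_0}$ agree on a fixed neighbourhood of $\lambda(t_0)$. In other words, $(J_t)$ is an analytic continuation of $J$ along $\lambda$.

In canonical coordinates $(x,\zeta)$, the germ $J$ satisfies
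$$\partial_\zeta^2J=0,\qquad \zeta\cdot\partial_\zeta J=J,\qquad \{J^Z,J^W\}=J^{[Z,W]},\qquad H=\tfrac12\sum_i(J^{e_i})^2.$$
These identities are analytic and independent of the chart on $M$. So every $J_t$ satisfies them.

The first two identities give $J_t^Z=\sum_j a_j^Z(x)\zeta_j$. Hence $J_t^Z=h_{\rho_t(Z)}$ for a germ of an analytic vector field $\rho_t(Z)$ at $\gamma(t)$, depending linearly on $Z$. The last two identities are now polynomial in $\zeta$ and hold on an open set, so they hold for all $\zeta$. Thus $\rho_t\in S$, and $t\mapsto\rho_t$ is the required lift. ∎

**Lemma 6.** *If $S\ne\emptyset$, then $S\to M$ is a surjective covering.*

*Proof.* Fix $q\in M$ and take $p,\mu$ from Lemma 1. On a connected neighbourhood $W$ of $q$, let $w\mapsto\mu(w)$ be the local inverse of $\exp_p$ at $\mu$. For $s$ in the fibre $S_p$, let $\sigma_s(w)$ be the endpoint of the lift from $s$ of the geodesic with initial covector $\mu(w)$.

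These lifts are geodesics for the pulled-back Hamiltonian on $S$. By continuous dependence on initial data, $\sigma_s$ is a continuous section over $W$. For each $w$, the map $s\mapsto\sigma_s(w)$ is a bijection $S_p\to S_w$, whose inverse is obtained by lifting the reversed geodesic. So the preimage of $W$ is the disjoint union of the open sheets $\sigma_s(W)$. Since $M$ is connected, all fibres have the same cardinality. ∎

### Conditions (a), (b), (d), and extension of frames

Lemma 4 gives (a)⇒(b), and (d)⇒(a) is clear.

Assume (b), and take any Lie frame on a nonempty connected open set $U$. Let $L$ be its Lie algebra, with the frame as generators. By Lemma 4 the frame defines a section of $S$ over $U$. Let $\widehat M$ be the component of $S$ containing this section. It is a covering of $M$ by Lemma 6.

The germs themselves define a homomorphism from $L$ to global vector fields on $\widehat M$. It extends the given one and is therefore injective. This proves (d) and the extension statement. If $M$ is simply connected or $U=M$, the connected covering $\widehat M$ has one sheet.

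### Condition (c)

Clearly (a), together with Lemma 4, implies (c).

Assume (c). Fix an orthonormal basis at $q$, and let $j_r$ be the normal $r$-jet there. The integers $\delta_r(q)$ are nondecreasing and bounded, so they eventually equal some $d$.

A frame in a $d$-dimensional algebra $L$ can be replaced by a frame of $d$ elements of $L$, some possibly zero. To do so, diagonalize the positive semidefinite tensor $\sum X_i\otimes X_i\in S^2L$. If $m$ has not been prescribed, we may thus take $m=d$.

Let $T$ be the set of data $\tau$ consisting of:

- a Lie bracket on $\mathbb R^d$ for which $0\oplus\mathbb R^{d-n}$ is a subalgebra;
- vectors $e_1,\dots,e_m\in\mathbb R^d$ with $\sum_i\mathrm{pr}(e_i)\otimes\mathrm{pr}(e_i)=I_n$.

This is a real algebraic set. By (1), each $\tau$ defines a germ of an analytic metric $g_\tau$ that has a Lie frame and satisfies $g_\tau(0)=I$. By (F) and (N), the sets
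$$T_r=\{\tau\in T:\nu_r(g_\tau)=j_r\}$$
form a decreasing sequence of algebraic sets.

These sets are nonempty. Indeed, for large $r$ take a Lie frame realizing $j_r$ whose algebra has dimension $d$, and choose the $B_i$ so that the $B_i(0)$ form the standard basis.

By Hilbert's basis theorem the sequence stabilizes, so some $\tau$ lies in every $T_r$. In normal coordinates, $g_\tau$ and the metric of $M$ are analytic and have the same Taylor series. They therefore coincide near the origin, which proves (b).

### Completeness

**Lemma 7.** *In a homogeneous model, balls are relatively compact. Moreover, there is a constant $N$ such that, for every integer $k\ge1$, each open ball of radius $k+1$ is covered by $N^k$ open unit balls.*

*Proof.* Let $B(R)\subset G$ be the open ball about the identity for the left-invariant control distance of the generators. Splitting and concatenating controls gives $B(R+R')=B(R)B(R')$. Small balls are relatively compact, so all balls are.

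Choose a finite set $A$ with $B(2)\subset A\,B(1)$. By induction, $B(k+1)\subset A^kB(1)$. For every $o\in K\backslash G$, the map $g\mapsto o\cdot g$ sends trajectories to trajectories with the same controls. It therefore maps $B(R)$ onto the ball of radius $R$ about $o$. Both assertions follow, with $N=|A|$. ∎

Assume (i). An integral curve of an extended frame field, defined on $[0,t_0)$ with $t_0<\infty$, projects to a curve of speed at most one in $M$. That curve converges as $t\to t_0$. So does its lift, since $\widehat M\to M$ is a covering. The same holds in negative time, which gives (ii).

Assume (ii). Palais' theorem integrates $L$ to an action on $\widehat M$. The orbits are open by Lemma 3, so the action is transitive. This gives (iii).

Assume (iii). Curves lift to $\widehat M$, so balls of $M$ are images of balls of $\widehat M$. They are relatively compact by Lemma 7, which gives (i). Theorem 1 is proved. ∎

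## 4. Proof of Theorem 2

The singular locus is $\{x=0\}$, and the bracket of the first two fields is $(1+x^2)\partial_y$. So the frame defines an analytic ARS.

The global change of variable $u=ye^{x^2/2}$ turns the frame into
$$\partial_x,\qquad a(x)\,\partial_u,\qquad\partial_{z_j},\qquad\text{where } a(x)=xe^{x^2/2}.$$
Along a curve of length at most $R$ from the origin, we have $|x|,|z|\le R$ and $|u|\le Ra(R)$. Hence the ARS is complete.

Suppose that some nonempty open set has a Lie frame. Since $\mathbb R^n$ is simply connected, Theorem 1 makes the whole space a homogeneous model.

For an integer $k\ge1$, consider the segment
$$I_k=\{x=0,\ z=0,\ |u|\le a(k)\}.$$
Each of its points is within distance $2k+1$ of the origin: move to $x=k$, change $u$, and return to $x=0$. By Lemma 7, $I_k$ is covered by $N^{2k+1}$ open unit balls.

Two points of $I_k$ in the same unit ball are joined by a curve of length less than $2$. On that curve $|x|\le2$, so their $u$-coordinates differ by at most $2a(2)$. Therefore
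$$ke^{k^2/2}=a(k)\le a(2)\,N^{2k+1}\qquad\text{for all }k\ge 1,$$
which is impossible. ∎

## 5. Proof of Theorem 3

Transitive Lie algebras of vector fields on $\mathbb R^n$ have unbounded dimension, so one cannot simply count structure constants. We show instead that, in suitable coordinates, the dependence on at least one variable is governed by an algebra of bounded dimension.

The next lemma is classical in the theory of primitive Lie algebras (Kobayashi–Nagano, Ochiai). We include a proof.

**Lemma 8.** *Let $\mathfrak h$ be a maximal subalgebra, of codimension $s$, of a finite-dimensional real Lie algebra $\mathfrak k$. Suppose that $\mathfrak h$ contains no nonzero ideal of $\mathfrak k$. Then $\dim\mathfrak k\le s+s^2+s^3$. If $\mathfrak k$ is not semisimple, then $\dim\mathfrak k\le s+s^2$.*

*Proof.* Put $\mathfrak k_j=\mathfrak k$ for $j<0$, put $\mathfrak k_0=\mathfrak h$, and for $j\ge0$ put
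$$\mathfrak k_{j+1}=\{X\in\mathfrak k_j:[X,\mathfrak k]\subset\mathfrak k_j\}.$$
The Jacobi identity gives $[\mathfrak k_i,\mathfrak k_j]\subset\mathfrak k_{i+j}$ by induction. The intersection of the $\mathfrak k_j$ is an ideal contained in $\mathfrak h$, so it is zero.

For $j\ge0$, the bracket embeds $\mathfrak k_j/\mathfrak k_{j+1}$ in $\operatorname{Hom}(\mathfrak k/\mathfrak h,\mathfrak k_{j-1}/\mathfrak k_j)$. Thus $\dim\mathfrak k_j/\mathfrak k_{j+1}\le s^{j+1}$.

Suppose that $\mathfrak k$ is semisimple. For $X\in\mathfrak k_2$ and $Y\in\mathfrak k$, the operator $\operatorname{ad}X\operatorname{ad}Y$ strictly raises the filtration, so its trace is zero. Nondegeneracy of the Killing form gives $\mathfrak k_2=0$.

Otherwise, take a nonzero abelian ideal $\mathfrak a$. Maximality gives $\mathfrak k=\mathfrak h+\mathfrak a$. Then $\mathfrak a\cap\mathfrak h$ is an ideal of $\mathfrak k$, hence zero. Consequently $[\mathfrak k_1,\mathfrak a]\subset\mathfrak h\cap\mathfrak a=0$. It follows that $\mathfrak k_1$ is an ideal, so $\mathfrak k_1=0$. ∎

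### Upper bound

Let $L$ be the algebra of a Lie frame near a Riemannian point $q$, with isotropy subalgebra $\mathfrak h$. Choose a subalgebra $\mathfrak k\supsetneq\mathfrak h$ of minimal dimension, and put $s=\dim\mathfrak k/\mathfrak h\ge1$. Let $\mathfrak c$ be the largest ideal of $\mathfrak k$ contained in $\mathfrak h$. By Lemma 8,
$$\ell:=\dim\mathfrak k/\mathfrak c\ \le\ d_n:=n+n^2+n^3.$$

Let $B_1,\dots,B_s$ span a complement of $\mathfrak h$ in $\mathfrak k$, and let $A_1,\dots,A_{n-s}$ span a complement of $\mathfrak k$ in $L$. Use the chart
$$(x,y)\longmapsto q\cdot\exp(y\cdot B)\exp(x\cdot A).$$

The action of $\mathfrak k$ on the slice $x=0$ is given by (1) for the pair $\mathfrak h\subset\mathfrak k$. That formula passes to the quotient by $\mathfrak c$. Let $Y_1(y),\dots,Y_\ell(y)$ be the fields corresponding to an adapted basis of $\mathfrak k/\mathfrak c$. By (F), all their Taylor coefficients are polynomials in at most $d_n^3$ structure constants.

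For $Z\in L$ and small $x,t$, there is a smooth factorization
$$\exp(x\cdot A)\exp(tZ)=\exp(\kappa(x,t))\exp(x'(x,t)\cdot A),\qquad\kappa(x,t)\in\mathfrak k,$$
with $\kappa(x,0)=0$. Apply both sides to $q\cdot\exp(y\cdot B)$ and differentiate at $t=0$. This gives
$$Z=\sum_{i=1}^{n-s}b_i(x)\,\partial_{x_i}+\sum_{j=1}^{\ell}c_j(x)\,Y_j(y).$$
Let $(Z_\alpha)$ list the fields $\partial_{x_i}$ and $Y_j$. Whatever the number of fields in the frame, we obtain
$$H=\tfrac12\sum_{\alpha,\beta}C_{\alpha\beta}(x)\,h_{Z_\alpha}h_{Z_\beta}.$$
Here there are at most $(n+d_n)^2$ functions $C_{\alpha\beta}$, each of at most $n-1$ variables.

By (N), applied after a linear change of coordinates, the normal $r$-jet is a semialgebraic function of three data: the structure constants of $\mathfrak k/\mathfrak c$, the $r$-jets of the $C_{\alpha\beta}$, and an orthonormal basis at $q$. There are finitely many possible pairs $(s,\ell)$. Hence $\Lambda_r$ lies in a semialgebraic set of dimension at most
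$$d_n^3+n^2+(n+d_n)^2\binom{n-1+r}{r}.$$
This proves the upper bound.

### Lower bound

Let $P=1+P_2+\dots+P_r$ be a polynomial on $\mathbb R^{n-1}$, with $P_k$ homogeneous of degree $k$. The fields
$$\partial_{x_1},\dots,\partial_{x_{n-1}},\qquad P(x)\,\partial_y$$
generate a finite-dimensional Lie algebra.

For the metric they define, the geodesic from $0$ with initial velocity $(v,\varepsilon)$ satisfies $x(t)=tv+O(\varepsilon^2)$ and $\dot y=\varepsilon P(x)^2$. Differentiate at $\varepsilon=0$ and use $|\partial_y|=1/P$. In normal coordinates this yields
$$\sqrt{g_{nn}(v,0)}=\frac1{P(v)}\int_0^1P(tv)^2\,dt.$$

The degree-$k$ part of the right side is $\big(\frac2{k+1}-1\big)P_k$ plus an expression in $P_2,\dots,P_{k-1}$. The coefficient is nonzero for $k\ge2$, so the normal $r$-jet determines $P$. We have thus found an injective polynomial map into $\Lambda_r$ from a space of dimension $\binom{n-1+r}{r}-n$.

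### Consequences

Counting coefficients and equations in the definition of $N_r$ gives $\dim N_r=O(r^n)$ and
$$\dim N_r\ \ge\ \frac{n(n+1)}2\left[\binom{n+r}{n}-1\right]-n\binom{n+r+1}{n}=\frac{n(n-1)}2\,\frac{r^n}{n!}+O(r^{n-1}).$$
So $V_r\ne N_r$ for some $r=r(n)$. Any nonzero polynomial $Q$ on $N_r$ vanishing on $V_r$ proves assertion 1.

For assertion 2, fix a Riemannian point $q$ and a chart around it. Evaluate $Q$ on the normal jet in the Gram–Schmidt basis of the chart. This defines a nonzero analytic function on the convex set of $r$-jets of metrics at $q$. Its nonvanishing set is open and dense.

Since $f$ is invertible near $q$, every small change of this jet comes from a small, compactly supported change of the metric on $E$. Nonvanishing at $q$ is therefore an open and dense condition on that metric.

Impose this condition at a countable dense set of Riemannian points. The resulting set is residual in the Baire space of metrics on $E$. Every nonempty open subset of $M$ contains one of the chosen points, and so has no Lie frame. ∎

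## 6. The singular locus of a simple ARS

A *simple ARS* on a connected Lie group $G$ is defined by two data. One is a linear field $\mathcal X$, meaning a field whose flow consists of automorphisms. The other is a basis of a hyperplane $\Delta=\ker\omega$ of the Lie algebra $\mathfrak g$.

Suppose that $\Delta$ is a subalgebra. Ayala and Jouan showed that $\mathcal Z$ is then a hypersurface, and that it is a subgroup if $\Delta$ is an ideal or $\mathfrak g$ is solvable [AJ, Theorems 1–2, Proposition 1]. For arbitrary $\Delta$, the locus is known to be a submanifold on nonnilpotent solvable groups of dimension three [ADG].

**Theorem 4.**

1. *Let $G$ be any connected Lie group, and suppose that $\Delta$ is a subalgebra. Then $\mathcal Z$ is a subgroup if and only if $\Delta$ does not contain the radical of $\mathfrak g$.*
2. *For every nonzero polynomial $P$ on $\mathbb R^k$ with $P(0)=0$, some simple ARS on a nilpotent group $\mathbb R^k\ltimes\mathbb R^l$ has singular locus $\{P=0\}\times\mathbb R^l$.*

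*Proof of 1.* Put $D=-\operatorname{ad}\mathcal X$, $F(g)=dL_{g^{-1}}\mathcal X_g$ and $\psi=\omega\circ F$. Then $\mathcal Z=\psi^{-1}(0)$. From [AJ, Section 2, Theorem 1 and Appendix] we use
$$F(e)=0,\qquad YF=DY+[F,Y]\ \ (Y\in\mathfrak g),\qquad D\Delta\not\subset\Delta,\qquad T_e\mathcal Z=D^{-1}\Delta.$$

Let $\mathfrak c$ be the largest ideal of $\mathfrak g$ contained in $\Delta$. Lemma 8 with $s=1$ recovers Lie's classification: $\mathfrak g/\mathfrak c$ is $\mathbb R$, the nonabelian two-dimensional algebra, or $\mathfrak{sl}_2(\mathbb R)$. The last case occurs exactly when $\Delta$ contains the radical.

In the first two cases there is a character $\chi$ of $\mathfrak g$ such that
$$\omega([X,Y])=\chi(X)\omega(Y)-\chi(Y)\omega(X).$$
In the first case $\chi=0$. In the second, $\chi$ is the weight of $\mathfrak g$ on the derived algebra of $\mathfrak g/\mathfrak c$.

The automorphisms $e^{tD}$ permute the finitely many weights of one-dimensional composition factors of the adjoint module. By continuity they fix $\chi$, so $\chi\circ D=0$. The formula for $YF$ then gives $\chi\circ F=0$, and hence
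$$Y\psi=\omega(DY)-\chi(Y)\psi\qquad(Y\in\mathfrak g).$$

This system is left-invariant, and a solution is determined by its value at $e$. Thus $\psi(z)=0$ if and only if $\psi(zg)=\psi(g)$ for all $g$. So $\mathcal Z$ is the stabilizer of $\psi$ under left translation, which is a subgroup.

In the third case $D$ preserves $\mathfrak c$, because it preserves the radical and induces an inner derivation modulo the radical. Choose a standard basis $h,x,y$ of $\mathfrak g/\mathfrak c$ with $\Delta/\mathfrak c=\operatorname{span}(h,x)$. Then $D$ induces $\operatorname{ad}W$ for some $W=\alpha h+\beta x+\gamma y$. We have $\gamma\neq0$, since $D\Delta\not\subset\Delta$.

A direct calculation gives $D^{-1}\Delta/\mathfrak c=\operatorname{span}(x,W)$. The bracket $[x,W]=\gamma h-2\alpha x$ is not in this plane. Hence $T_e\mathcal Z$ is not a subalgebra, and $\mathcal Z$ is not a subgroup. ∎

*Proof of 2.* Let $V$ be the space of polynomials on $\mathbb R^k$ of degree at most $\deg P$. Give $G=\mathbb R^k\times V$ the nilpotent group law
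$$(x,u)(x',u')=\big(x+x',\ u(\cdot+x')+u'\big).$$
Put $c(x)=P(\cdot+x)-P$. Since $c(x+x')=c(x)(\cdot+x')+c(x')$, the maps $(x,u)\mapsto(x,u+tc(x))$ form a flow of automorphisms. Its generator $\mathcal X$ has $F(x,u)=(0,c(x))$.

Let $\omega(x,v)=v(0)$. The hyperplane $\Delta=\ker\omega$ is not a subalgebra, because the bracket of the first coordinate translation with the first coordinate function is a nonzero constant polynomial. So $\Delta$ generates $\mathfrak g$, and the rank condition holds.

Finally, $\psi(x,u)=c(x)(0)=P(x)$, which is not identically zero. Thus $\mathcal X$ and $\Delta$ define a simple ARS with the stated singular locus. ∎

## References

- [ABB] A. Agrachev, D. Barilari, U. Boscain, *A Comprehensive Introduction to Sub-Riemannian Geometry*, Cambridge University Press, 2020.
- [ADG] V. Ayala, A. Da Silva, D. A. García Hernández, *Almost-Riemannian structures on nonnilpotent, solvable 3D Lie groups*, arXiv:2201.06414.
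- [AJ] V. Ayala, P. Jouan, *Almost-Riemannian geometry on Lie groups*, arXiv:1503.03040.
- [BB] S. Biagi, A. Bonfiglioli, *The existence of a global fundamental solution for homogeneous Hörmander operators via a global lifting method*, arXiv:1604.02599.
- [BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
- [CJM] Y. Chitour, P. Jouan, R. Manríquez, *General nilpotent and solvable approximations of almost-Riemannian structures*, arXiv:2204.04979.
- [Ga] M. Galeotti, *An extension to non-nilpotent groups of Rothschild–Stein lifting method*, arXiv:2403.19619.
- [Gr] M. Grochowski, *On the existence and prolongation of infinitesimal isometries on special sub-Riemannian manifolds*, arXiv:2410.00786.
- [J] P. Jouan, *Equivalence of control systems with linear systems on Lie groups and homogeneous spaces*, ESAIM COCV 16 (2010), 956–973.
- [Mi] R. Milson, *Imprimitively generated Lie-algebraic Hamiltonians and separation of variables*, arXiv:solv-int/9806003.
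- [My] S. B. Myers, *Riemannian manifolds in the large*, Duke Math. J. 1 (1935), 39–49.
- [N] K. Nomizu, *On local and global existence of Killing vector fields*, Ann. of Math. 72 (1960), 105–120.
- [P] R. S. Palais, *A global formulation of the Lie theory of transformation groups*, Mem. Amer. Math. Soc. 22 (1957).
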